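# Sharp operator-norm homogenization of convolution-type operators with two moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatnitski and Zhizhina proved strong $L^2$ resolvent convergence for periodic convolution-type operators whose kernel has a finite second moment. Later operator-norm estimates hold in $L^2(\mathbb R^d)$ under stronger moment assumptions. We assume two moments, no symmetry and no regularity, and work in the operator norm of every $L^p$, $1\le p\le\infty$. We approximate the semigroup and the resolvent with error $O(\varepsilon)$ by those of an explicit constant-coefficient Lévy operator. From this we obtain two-sided bounds for the usual homogenization error, in the whole space and for the Dirichlet problem. The two rates are different. In particular, the Dirichlet rate is $O(\varepsilon)$ if and only if the third moment is finite, whereas the whole-space rate can be $O(\varepsilon)$ without it.

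## 1. Introduction

Let $a\ge0$ be a Borel function on $\mathbb R^d$, and let $k(x,z)$ be Borel and $\mathbb Z^d$-periodic in $x$. Our only standing assumptions are
$$0<\int(1+|z|^2)a(z)\,dz<\infty,\qquad \alpha_1a(z)\le k(x,z)\le\alpha_2a(z),\quad \alpha_1>0. \tag{1.1}$$
We study
$$L^\varepsilon u(x)=\varepsilon^{-2}\int k(x/\varepsilon,z)\,\big(u(x+\varepsilon z)-u(x)\big)\,dz,\qquad L=L^1 .$$
Put $Y=[0,1)^d$ and $\tau_yu=u(\cdot+y)$. For periodic $\varphi$, let $\varphi^\varepsilon=\varphi(\cdot/\varepsilon)$. Functions are identified with multiplication operators, and $\|\cdot\|_p$ denotes both the $L^p$ norm and the $L^p\to L^p$ norm.

### 1.1. Previous results

* Piatnitski and Zhizhina [1] treated $k(x,z)=\lambda(x)a(z)\mu(x+z)$ with $a$ even and in $L^2_{\rm loc}$. They proved strong resolvent convergence in $L^2$, and in $C_0$ under further assumptions, without a rate. Non-symmetric kernels were treated in [2].
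* The best operator-norm results I know are due to Piatnitski, Sloushch, Suslina and Zhizhina. Assuming $\int|z|^3a<\infty$, they proved an $O(\varepsilon)$ resolvent estimate in $L^2(\mathbb R^d)$, first for symmetric operators [3] and then without symmetry [5]. In the notation below, this is $\mathsf E_2=O(\varepsilon)$. The weight $q^\varepsilon$ in the approximation comes from [5]. With four moments and correctors, the symmetric $L^2$ error is $O(\varepsilon^2)$ [4].
* Chen, Chen, Kumagai and Wang [6] obtained expansions of all orders for symmetric Lévy-type operators with $C^1$ coefficients, including kernels with only two moments. Their estimates are $L^2$ upper bounds for smooth decaying right-hand sides, not operator-norm bounds.
* In bounded domains, rates are known for stable-like kernels; see Kim, Nowak and Weidner [7] and the references there. I know of no Dirichlet operator estimate for the class (1.1).

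### 1.2. Results

Let $q$ be the periodic invariant density of $L$, with $\int_Yq=1$. It is bounded above and below (Section 2). Write $\langle\varphi\rangle=\int_Yq\varphi$, and set
$$\bar k(z)=\langle k(\cdot,z)\rangle,\qquad \beta(x)=\int z\,k(x,z)\,dz,\qquad b=\langle\beta\rangle .$$
Let $\chi$ be the bounded periodic solution of $L\chi=b-\beta$ with $\langle\chi\rangle=0$. The homogenized operator is
$$L^0_\varepsilon=\varepsilon^{-1}b\cdot\nabla+\Theta:\nabla^2,\qquad \Theta=\tfrac12\Big\langle\int k(\cdot,z)\,(z+\tau_z\chi-\chi)^{\otimes2}dz\Big\rangle>0 .$$
When $b=0$ we write $L^0$. In the setting of [1], $q$ is proportional to $\mu/\lambda$, $\bar k$ is even, $b=0$, and $L^0$ is the limit operator of [1].

Fix any $R\ge1$ with $\int_{|z|>R}z\otimes z\,\bar k\le\Theta$. Put $T_zu=\tau_zu-u-z\cdot\nabla u$ and
$$\mathcal L_\varepsilon=L^0_\varepsilon+N_\varepsilon,\qquad N_\varepsilon u=\varepsilon^{-2}\int_{|z|>R}\bar k(z)\Big(T_{\varepsilon z}u-\tfrac12(\varepsilon z\cdot\nabla)^2u\Big)dz .$$

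Fix $m>0$. Constants may depend on $d,a,k,R,m$ and the domain. They do not depend on $\varepsilon$ or $t$, nor on $p$ unless indicated.

**Theorem 1.** *For all $1\le p\le\infty$ and $\varepsilon,t>0$,*
$$\|e^{tL^\varepsilon}-e^{t\mathcal L_\varepsilon}q^\varepsilon\|_p\le \frac{C\varepsilon}{\sqrt t},\qquad \|(m-L^\varepsilon)^{-1}-(m-\mathcal L_\varepsilon)^{-1}q^\varepsilon\|_p\le C\varepsilon .$$

For $p=\infty$, the first bound is a total-variation estimate for the transition probabilities of the jump process.

The usual homogenization errors are
$$\mathsf H_p(\varepsilon)=\|e^{L^\varepsilon}-e^{L^0_\varepsilon}q^\varepsilon\|_p,\qquad \mathsf E_p(\varepsilon)=\|(m-L^\varepsilon)^{-1}-(m-L^0_\varepsilon)^{-1}q^\varepsilon\|_p .$$
By scaling, the semigroup error at time $t$ equals $\mathsf H_p(\varepsilon/\sqrt t)$. Define
$$\omega(\varepsilon)=\int|z|^2\min(1,\varepsilon^2|z|^2)\,a\,dz,\qquad \rho(\varepsilon)=\int|z|^2\min(1,\varepsilon|z|)\,a\,dz,$$
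$$\delta(\varepsilon)=\varepsilon+\omega(\varepsilon)+\varepsilon\Big|\int_{|z|\le1/\varepsilon}z^{\otimes3}\,\bar k\,dz\Big| .$$
For $\varepsilon\le1$ we have $\varepsilon\le\delta(\varepsilon)\le C\rho(\varepsilon)$, and $\rho(\varepsilon)\to0$ as $\varepsilon\to0$. We often omit the argument $\varepsilon$. The remaining statements hold for all sufficiently small $\varepsilon$.

**Theorem 2 (whole space).**

1. *For $1\le p\le\infty$, $\ \varepsilon+\mathsf H_p\asymp\delta$.*
2. *For $1<p<\infty$, $\ \mathsf E_p\le C_p\,\delta$. For $1\le p\le\infty$, $\ \mathsf E_p\le C\min\{\rho,\ \delta\log(2+1/\delta)\}$.*
3. *If $b=0$, then $\varepsilon+\mathsf E_p\ge c\,\delta$ for $1\le p\le\infty$.*

Now let $b=0$, and let $\Omega$ be a bounded $C^\infty$ domain. Let $\mathcal R^\varepsilon f$ be the solution of $(m-L^\varepsilon)u=f$ in $\Omega$ with $u=0$ outside $\Omega$. Let $\mathcal R^0$ be the Dirichlet resolvent of $L^0$, and put
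$$\mathsf D_p(\varepsilon)=\|\mathcal R^\varepsilon-\mathcal R^0q^\varepsilon\|_{L^p(\Omega)\to L^p(\Omega)}.$$

**Theorem 3 (Dirichlet problem).** *For $1\le p\le\infty$, $\ \varepsilon+\mathsf D_p\asymp\rho$.*

**Corollary 4.** *Let $b=0$, $1\le p\le\infty$, and $V(r)=\int_{|z|>r}|z|^2a$.*

1. *For $0<\gamma<1$, each of $\mathsf H_p,\mathsf E_p,\mathsf D_p$ is $O(\varepsilon^\gamma)$ if and only if $V(r)=O(r^{-\gamma})$.*
2. *Each of $\mathsf H_p,\mathsf E_p$ is $O(\varepsilon)$ if and only if $V(r)=O(1/r)$ and $\int_{|z|\le r}z^{\otimes3}\bar k=O(1)$.*
3. *$\mathsf D_p=O(\varepsilon)$ if and only if $\int|z|^3a<\infty$.*
4. *Unless $\beta=0$ a.e., we have $\mathsf E_p,\mathsf D_p\ge c\varepsilon$. Then $\mathsf D_p\asymp\rho$ for all $p$, and $\mathsf E_p\asymp_p\delta$ for $1<p<\infty$.*

For example, take $a(z)=(1+|z|)^{-d-3}$ in the setting of [1]. Then $\mathsf E_p=O(\varepsilon)$, while $\mathsf D_p\asymp\varepsilon\log(1/\varepsilon)$.

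Theorem 2 contains the main theorem of [1], because $(m-L^0)^{-1}(q^\varepsilon-1)\to0$ strongly in $L^2$, by (2.5) below and density. It also contains the $O(\varepsilon)$ estimates of [3, 5]. The new parts are Theorem 1, the operator estimates under two moments and for all $p$, the lower bounds for each individual kernel, and the Dirichlet theorem. For the whole-space resolvent at $p=1,\infty$, a logarithmic gap remains for general kernels. It does not affect the criteria in Corollary 4.

**Method and credits.** The main device is a doubling inequality $\|\Delta_{2t}\|\le\|\Delta_t\|^2+Ct^{-1/2}$ for the semigroup error $\Delta_t$. It turns estimates for smooth data into operator-norm estimates, although $e^{tL}$ does not smooth. The correctors follow [1], and nonlocal second correctors also appear in [6]. Lemma 8 uses the Bernoulli-part method of Mineka and McDonald [10]. The modulus $\delta$ and Corollary 4(2) are analogues of results of Ibragimov and Hall for independent sums [8, 9]. The barrier in Section 5 is in the spirit of Denisov and Wachtel [11].

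## 2. Cell problems

Let $P_t=e^{tL}$. This is a Markov semigroup on bounded Borel functions, and it commutes with lattice translations.

**Minorization.** There are $v\in\mathbb Z^d$ and $c_0>0$ such that
$$P_1f(x)\ge c_0\int_{v+[-2,2]^d}f(x+z)\,dz\qquad\text{for all }f\ge0. \tag{2.1}$$
Indeed, let $a_0=\min(a,1)$. The function $a_0*a_0$ is continuous and positive on some ball $B(z_0,r)$. Hence $a_0^{*2n}$ is continuous and positive on $B(nz_0,nr)$, which contains a cube $v+[-2,2]^d$ for large $n$. The positive operator $L+\alpha_2\|a\|_1$ dominates $\alpha_1\int a_0(z)\tau_z\,dz$. Keeping the term of order $2n$ in its exponential series gives (2.1).

**The invariant density** (cf. [2, 5]). On the torus, (2.1) is Doeblin's condition. So there is a unique invariant probability $\pi$, it satisfies $\pi\ge c_0\,dx$, and for some $\gamma_0>0$,
$$\sup|P_t\varphi-\pi(\varphi)|\le Ce^{-\gamma_0t}\sup|\varphi|\qquad(\varphi\text{ periodic}). \tag{2.2}$$
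The identity $\pi(L\varphi)=0$ and (1.1) give $\pi\le h*\pi$, where $h\in L^1(\mathbb T^d)$ is a multiple of the periodization of $a$. Thus $\pi=q\,dx$.

Split $h=h_1+h_2$ into nonnegative parts, with $h_1$ bounded and $\|h_2\|_1\le\frac12$. Iteration gives $q\le2\|h_1\|_\infty+h_2^{*n}*q$, and the last term tends to $0$ in $L^1$. We may therefore take $c_0\le q\le C$ everywhere.

By (2.2), the operator $Z\varphi=\int_0^\infty(P_t\varphi-\langle\varphi\rangle)\,dt$ on bounded periodic functions satisfies
$$LZ\varphi=\langle\varphi\rangle-\varphi,\qquad\langle Z\varphi\rangle=0,\qquad\sup|Z\varphi|\le C\sup|\varphi| . \tag{2.3}$$
In particular $\chi=Z\beta$.

**The adjoint.** Put $k^*(x,z)=q(x+z)k(x+z,-z)/q(x)$. This kernel satisfies (1.1) with $a(-z)$ and different constants. A star denotes objects built from $k^*$.

Invariance of $q$ says that $\int k^*(x,z)\,dz=\int k(x,z)\,dz$ for a.e. $x$. Hence $L^*$ is the adjoint of $L$ with respect to $q\,dx$, both on $\mathbb R^d$ and on the torus, and $q^*=q$. It follows that $P_t$ is a contraction on every $L^p(q\,dx)$, so $\|P_t\|_p\le C$.

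Define the periodic matrix
$$M(x)=\operatorname{sym}\Big[\int k(x,z)\,z\otimes\chi(x+z)\,dz-b\otimes\chi(x)\Big].$$

**Lemma 5.** *The matrix $\Theta$ is positive definite, and*
$$\Theta=\tfrac12\int z\otimes z\,\bar k(z)\,dz+\langle M\rangle . \tag{2.4}$$
*Moreover $\bar k^*(z)=\bar k(-z)$, $b^*=-b$ and $\Theta^*=\Theta$.*

*Proof.* If $\Theta\xi\cdot\xi=0$, then $\xi\cdot(z+\chi(x+z)-\chi(x))=0$ for a.e. $(x,z)$ with $a(z)>0$. Integrating over $x\in Y$ gives $\xi\cdot z=0$ on a set of positive measure, so $\xi=0$.

We have $\int k\,(\tau_z\chi-\chi)^{\otimes2}dz=L(\chi\otimes\chi)-2\operatorname{sym}(\chi\otimes L\chi)$. The mean of this is $2\operatorname{sym}\langle\chi\otimes\beta\rangle$. Expanding the square in the definition of $\Theta$ now gives (2.4).

The substitution $y=x+z$ gives the formulas for $\bar k^*$ and $b^*$. It also gives
$$\langle M\rangle=-\operatorname{sym}\langle\beta^*\otimes\chi\rangle=\operatorname{sym}\langle L^*\chi^*\otimes\chi\rangle=\operatorname{sym}\langle\chi^*\otimes L\chi\rangle .$$
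The same computation for $L^*$ shows that the last expression is $\langle M^*\rangle$. ∎

Finally, the Poincaré inequality on each cell gives, for periodic $\varphi$ with $\int_Y\varphi=0$,
$$\Big|\int\varphi^\varepsilon F\,dx\Big|\le C\varepsilon\|\varphi\|_\infty\|\nabla F\|_1,\qquad F\in W^{1,1}(\mathbb R^d). \tag{2.5}$$

## 3. Proof of Theorem 1

Let $\mathcal L=\mathcal L_1$, $S_t=e^{t\mathcal L}$, $Q_t=S_tq$ and $\Delta_t=P_t-Q_t$. By scaling and the Laplace transform, it suffices to prove $\|\Delta_t\|_p\le Ct^{-1/2}$.

By the choice of $R$,
$$\mathcal L=b\cdot\nabla+\Theta_R:\nabla^2+\int_{|z|>R}\bar k(z)T_z\,dz\qquad\text{with }\Theta_R\ge\Theta/2 .$$
So $S_t$ is convolution with a probability density that has a Gaussian factor of covariance $t\Theta$. Consequently
$$\|\nabla^jS_t\|_p\le C_jt^{-j/2},\qquad\|(\mathcal L-b\cdot\nabla)u\|_p\le C\|\nabla^2u\|_p. \tag{3.1}$$
For $t\ge1$, the first absolute moment of this density is at most $Ct$.

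### Step 1. A corrector that needs only two moments

Let $\psi(\cdot,z)=Zk(\cdot,z)$, so that $|\psi(x,z)|\le Ca(z)$. Define
$$Ju=u+\chi\cdot\nabla u+Xu,\qquad Xu=(ZM):\nabla^2u+\int\psi(\cdot,z)\,T_zu\,dz .$$
Since $\|T_zu\|_p\le C|z|^2\|\nabla^2u\|_p$, we have $\|Xu\|_p\le C\|\nabla^2u\|_p$.

**Lemma 6.** *If $u$ is smooth and all its derivatives are in $L^p$, then*
$$\|LJu-\mathcal Lu-\chi\cdot\nabla(b\cdot\nabla u)\|_p\le C\|\nabla^3u\|_p, \tag{3.2}$$
$$\|LJu-J\mathcal Lu\|_p\le C\big(\|\nabla^3u\|_p+\|\nabla^4u\|_p\big). \tag{3.3}$$

*Proof.* Write $O_3$ for terms of $L^p$ norm at most $C\|\nabla^3u\|_p$. We use the product rule
$$L(\varphi w)=(L\varphi)w+\int k(\cdot,z)\,(\tau_z\varphi)(\tau_zw-w)\,dz .$$
Together with (2.3), Taylor's formula and Minkowski's inequality, it gives
$$\begin{aligned}Lu&=\beta\cdot\nabla u+\int k\,T_zu\,dz,\\ L(\chi\cdot\nabla u)&=(b-\beta)\cdot\nabla u+M:\nabla^2u+\chi\cdot\nabla(b\cdot\nabla u)+O_3,\\ LXu&=(\langle M\rangle-M):\nabla^2u+\int(\bar k-k)\,T_zu\,dz+O_3 .\end{aligned}$$
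Only two moments enter. In the last line, the remainder coming from $\psi$ has norm at most
$$C\iint a(z')a(z)\,\|(\tau_{z'}-I)T_zu\|_p\,dz\,dz'\le C\|\nabla^3u\|_p\int|z'|a(z')\,dz'\int|z|^2a(z)\,dz .$$
Adding the three lines and using (2.4), we get
$$LJu=L^0_1u+\int\bar k\,\big(T_zu-\tfrac12(z\cdot\nabla)^2u\big)dz+\chi\cdot\nabla(b\cdot\nabla u)+O_3 .$$
The part $|z|\le R$ of the integral is $O_3$, which proves (3.2). By (3.1),
$$J\mathcal Lu=\mathcal Lu+\chi\cdot\nabla(b\cdot\nabla u)+O_3+X\mathcal Lu,$$
and $\|X\mathcal Lu\|_p\le C(\|\nabla^3u\|_p+\|\nabla^4u\|_p)$. This proves (3.3). ∎

### Step 2. Approximate semigroup identities

**Lemma 7.** *For $s\ge1$, $t\ge0$ and $1\le p\le\infty$,*
$$\|P_tQ_s-Q_{t+s}\|_p+\|Q_sP_t-Q_{t+s}\|_p+\|Q_s^2-Q_{2s}\|_p\le Cs^{-1/2}.$$

*Proof.* Differentiate $P_{t-r}JS_{s+r}f$ in $r\in[0,t]$. By (3.3) and (3.1),
$$\|P_tJS_s-JS_{t+s}\|_p\le C\int_s^\infty(r^{-3/2}+r^{-2})\,dr\le Cs^{-1/2}.$$
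Also $\|(J-I)S_r\|_p\le Cr^{-1/2}$ for $r\ge1$. Hence
$$\|P_tS_s-S_{t+s}\|_p\le Cs^{-1/2}. \tag{3.4}$$
Multiplying on the right by $q$ gives the first bound.

By Lemma 5, the semigroup $S_t^*$ built from $k^*$ is the transpose of $S_t$ for Lebesgue measure. The transpose of $P_t^*$ is $qP_tq^{-1}$. Apply (3.4) to $L^*$ in $L^{p'}$ and transpose. This gives $\|S_sqP_tq^{-1}-S_{t+s}\|_p\le Cs^{-1/2}$, and hence the second bound.

Finally, $Q_s^2-Q_{2s}=S_s(q-1)S_sq$. The third bound follows from (2.5) with $F=(S_s^*g)(S_sf)$, because $\|\nabla F\|_1\le Cs^{-1/2}\|g\|_{p'}\|f\|_p$. ∎

### Step 3. A first, non-sharp rate

**Lemma 8.** *For $|f|\le1$ and large $t$,*
$$|P_tf(x)-P_tf(y)|\le Ct^{-1/2}\big(|x-y|+\log t\big).$$

*Proof.* Let $\Pi f(x)$ be the average of $f$ over the lattice cell containing $x$. Let $B=\tau_v\prod_{i=1}^d\frac12(I+\tau_{e_i})$ and $\theta=\min(c_0,\frac12)$. By (2.1),
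$$P_1=\theta B\Pi+(1-\theta)\Gamma$$
for a Markov operator $\Gamma$. Both $\Pi$ and $\Gamma$ commute with lattice translations, and hence with $B$. Therefore
$$P_n=\sum_{j=0}^n\binom nj\theta^j(1-\theta)^{n-j}B^j\,\Gamma_{n,j},$$
where each $\Gamma_{n,j}$ is an average of products of $\Pi$ and $\Gamma$, and so is Markov.

By unimodality of the binomial coefficients,
$$\|(\tau_{e_i}-I)B^j\|_\infty\le2^{1-j}\max_l\binom jl\le C(j+1)^{-1/2}.$$
The mean of $(j+1)^{-1}$ under the binomial weights above is at most $(\theta n)^{-1}$. By Cauchy–Schwarz and $P_t=P_{\lfloor t\rfloor}P_{t-\lfloor t\rfloor}$,
$$|P_tf(x+l)-P_tf(x)|\le C|l|\,t^{-1/2}\qquad(l\in\mathbb Z^d,\ t\ge1). \tag{3.5}$$

It remains to bound the oscillation on one cell, which we may take to be $Y$. Let $s=(\log t)/(2\gamma_0)\le t/2$ and $u=P_{t-s}f$. Let $u^\sharp$ be the periodic extension of $u|_Y$. By (3.5), $|u-u^\sharp|(y)\le Ct^{-1/2}(1+|y|)$.

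The expected displacement of the jump process in time $s$ is at most $s\alpha_2\int|z|a$. So for $x\in Y$, by (2.2),
$$P_tf(x)=P_su^\sharp(x)+O\big((1+s)t^{-1/2}\big)=\langle u^\sharp\rangle+O(t^{-1/2}\log t).\qquad∎$$

Let $w=P_tf$ with $|f|\le1$, and let $s\ge1$. Then
$$Q_sw(x)-w(x)=S_s\big[q\,(w-w(x))\big](x)+w(x)\,\big(S_s(q-1)\big)(x).$$
Lemma 8 bounds the first term by $Ct^{-1/2}(s+\log t)$. By (2.5) and (3.1), the second is at most $Cs^{-1/2}$. Also $\|Q_{t+s}-Q_t\|_\infty\le Cst^{-1/2}$ by (3.1).

Now write
$$\Delta_t=(P_t-Q_sP_t)+(Q_sP_t-Q_{t+s})+(Q_{t+s}-Q_t).$$
Using Lemma 7 and taking $s=t^{1/3}$, we obtain $\|\Delta_t\|_\infty\le Ct^{-1/6}$ for large $t$.

### Step 4. Doubling

Expanding $\Delta_t^2$ gives the identity
$$\Delta_{2t}=\Delta_t^2+(P_tQ_t-Q_{2t})+(Q_tP_t-Q_{2t})-(Q_t^2-Q_{2t}).$$
By Lemma 7,
$$\|\Delta_{2t}\|_\infty\le\|\Delta_t\|_\infty^2+Ct^{-1/2}\qquad(t\ge1).$$
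By Step 3, there is $t_0\ge1$ such that $\|\Delta_t\|_\infty\le\frac12$ for $t\ge t_0$. Then $y(t)=\sqrt t\,\|\Delta_t\|_\infty$ satisfies $y(2t)\le2^{-1/2}y(t)+C$ for $t\ge t_0$. It is bounded on $(0,2t_0]$, and therefore on $(0,\infty)$. This proves the case $p=\infty$.

The adjoint of $\Delta_t$ for $q\,dx$ is $P_t^*-S_t^*q$. So the case $p=\infty$ for $L^*$ gives the case $p=1$ for $L$. Riesz–Thorin interpolation completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

By Theorem 1, we may replace $e^{tL^\varepsilon}$ by $e^{t\mathcal L_\varepsilon}q^\varepsilon$, and likewise for the resolvent, at a cost $O(\varepsilon)$ in $\mathsf H_p$ and $\mathsf E_p$. Since $q$ and $q^{-1}$ are bounded, removing the common right factor $q^\varepsilon$ changes norms only by constant factors. It remains to compare two operators with constant coefficients.

**Upper bounds.** Split the integral defining $N_\varepsilon$ at $|z|=1/\varepsilon$. Bound the outer part by second derivatives. On the inner part, use Taylor's formula with either a third-order or a fourth-order remainder. This gives
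$$\|N_\varepsilon u\|_p\le C\rho\sum_{j=2}^3\|\nabla^ju\|_p,\qquad \|N_\varepsilon u\|_p\le C\delta\sum_{j=2}^4\|\nabla^ju\|_p . \tag{4.1}$$
We have
$$e^{t\mathcal L_\varepsilon}-e^{tL^0_\varepsilon}=\int_0^tN_\varepsilon\, e^{s\mathcal L_\varepsilon}e^{(t-s)L^0_\varepsilon}ds .$$
The product of the two semigroups has a Gaussian factor of covariance $t\Theta$. Hence
$$\|e^{t\mathcal L_\varepsilon}-e^{tL^0_\varepsilon}\|_p\le C\min\big\{1,\ \rho\,(1+t^{-1/2}),\ \delta\,(1+t^{-1})\big\}.$$
Taking $t=1$ gives the upper bound in (1). Integrating against $e^{-mt}$ gives the second bound in (2).

Let $1<p<\infty$ and $G_\varepsilon=(m-L^0_\varepsilon)^{-1}$. We claim that $G_\varepsilon:L^p\to W^{2,p}$ is bounded uniformly in $\varepsilon$. After a fixed linear change of variables, its symbol is $1/h$, where $h=m-i\lambda\xi_1+|\xi|^2$ and $\lambda=\lambda(\varepsilon)$ is real. Here $|\xi_l\partial_lh|\le3|h|$, and the mixed derivatives of $h$ vanish. So $\xi^\alpha\partial^\alpha(\xi^\nu/h)$ is bounded uniformly in $\lambda$, for $\alpha\in\{0,1\}^d$ and $|\nu|\le2$. This is the hypothesis of the Marcinkiewicz multiplier theorem [12, §6.2], and the claim follows.

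Since $\|N_\varepsilon u\|_p\le CV(R)\|\nabla^2u\|_p$ with $C$ independent of $R$, we can choose $R=R(p)$ so that $\|N_\varepsilon G_\varepsilon\|_p\le\frac12$. All these operators commute, so
$$(m-\mathcal L_\varepsilon)^{-1}-G_\varepsilon=(I-N_\varepsilon G_\varepsilon)^{-1}N_\varepsilon G_\varepsilon^2 .$$
The operator $G_\varepsilon^2:L^p\to W^{4,p}$ is uniformly bounded. Thus (4.1) gives $\mathsf E_p\le C_p\delta$.

**Lower bounds.** Let $n_\varepsilon(\xi)$ be the symbol of $N_\varepsilon$, and let $A=\sup_{|\xi|\le1}|n_\varepsilon(\xi)|$. Then $A\le C\delta\to0$.

We have $\cos y-1+y^2/2\ge c\min(y^2,y^4)$ for real $y$. Summing $\operatorname{Re}n_\varepsilon(e_j)$ over $j$ therefore gives $\omega\le C(A+\varepsilon^2)$. For $|\xi|\le1$,
$$\operatorname{Im}n_\varepsilon(\xi)=-\frac\varepsilon6\int_{|z|\le1/\varepsilon}(\xi\cdot z)^3\,\bar k\,dz+O(\varepsilon+\omega).$$
The norm of a symmetric tensor is comparable to the supremum of its cubic form on the unit ball. Hence $\delta\le C(A+\varepsilon)$.

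The $L^p$ norm of a convolution operator is at least the supremum of the modulus of its symbol. The symbol of the semigroup difference at $t=1$ has modulus $e^{-\Theta\xi\cdot\xi}|e^{n_\varepsilon}-1|$. For $b=0$, the resolvent difference has symbol
$$\frac{n_\varepsilon}{(m+\Theta\xi\cdot\xi)(m+\Theta\xi\cdot\xi-n_\varepsilon)} .$$
Both are at least $c|n_\varepsilon|$ in modulus for $|\xi|\le1$. This proves the lower bounds in (1) and (3). ∎

## 5. The Dirichlet problem: upper bound

From now on $b=0$. Put $\ell(x)=\operatorname{dist}(x,\partial\Omega)$. For $L^0$ we use the standard $W^{2,p}$ estimates, interior derivative estimates, smoothness up to the boundary and Hopf's lemma [13].

The operator $\mathcal R^\varepsilon$ is the resolvent of the jump process killed outside $\Omega$. It is positive, and its norm on $L^p(\Omega,q^\varepsilon dx)$ is at most $1/m$. Its adjoint for this measure is the operator $\mathcal R^{\varepsilon*}$ built from $k^*$.

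For bounded $w$, we have $w=\mathcal R^\varepsilon[(m-L^\varepsilon)w+L^\varepsilon(w1_{\Omega^c})]$ in $\Omega$. Taking $w=1$ shows that $0\le\mathcal R^\varepsilon L^\varepsilon1_{\Omega^c}\le1$. This yields the comparison principle
$$\big|w-\mathcal R^\varepsilon(m-L^\varepsilon)w\big|\le\|w\|_{L^\infty(\Omega^c)}\quad\text{in }\Omega. \tag{5.1}$$

### 5.1. A pointwise consistency estimate

Let $\chi_2=Z\big(M+\frac12\int z\otimes z\,k(\cdot,z)\,dz\big)$, and define
$$J^0_\varepsilon w=w+\varepsilon\chi^\varepsilon\cdot\nabla w+\varepsilon^2\chi_2^\varepsilon:\nabla^2w .$$

**Lemma 9.** *Let $w\in C^3(\mathbb R^d)$ be bounded, with $|\nabla w|+\varepsilon|\nabla^2w|\le\Lambda$. For $r\ge\varepsilon$,*
$$|L^\varepsilon J^0_\varepsilon w-L^0w|(x)\le C\rho\Big(\frac\varepsilon r\Big)\Big(|\nabla^2w(x)|+r\sup_{B(x,r)}|\nabla^3w|\Big)+\frac{C\Lambda}\varepsilon\int_{|z|>r/\varepsilon}|z|\,a\,dz .$$

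*Proof.* The product rule, (2.3) and (2.4) give $L^\varepsilon J^0_\varepsilon P=L^0P$ for every quadratic polynomial $P$. Let $P$ be the second-order Taylor polynomial of $w$ at $x$, and put $\phi=J^0_\varepsilon(w-P)$. Then $\phi(x)=0$, so the left side is at most $C\varepsilon^{-2}\int a(z)|\phi(x+\varepsilon z)|\,dz$.

For $\varepsilon|z|\le r$,
$$|\phi(x+\varepsilon z)|\le C\varepsilon^3(|z|+|z|^3)\sup_{B(x,r)}|\nabla^3w| .$$
For $\varepsilon|z|>r$ we have $|z|>1$, and so
$$|\phi(x+\varepsilon z)|\le C\Lambda\varepsilon|z|+C\varepsilon^2|z|^2|\nabla^2w(x)| .$$
Integrate these bounds, using the definition of $\rho$ and $\varepsilon/r\le C\rho(\varepsilon/r)$. ∎

### 5.2. A barrier

Fix $\sigma\in C_c^\infty(\mathbb R^d)$ with $-L^0\sigma=1$ in $\Omega$ and $\sigma=0$ on $\partial\Omega$. By Hopf's lemma, $\sigma\asymp\ell$ in $\Omega$ and $\nabla\sigma\ne0$ on $\partial\Omega$. Let $s_*=2(1+\|\sigma\|_\infty+\operatorname{diam}\Omega)$.

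For $s>0$, define the $\varepsilon$-dependent weight
$$g(s)=\int a(z)\Big(s^{-1/2}|z|^2\vartheta+\varepsilon^{-1}|z|\,\vartheta^3\Big)dz,\qquad\vartheta=\frac{\varepsilon|z|}{s+\varepsilon|z|}.$$
It is decreasing and $C^1$, with $|g'|\le3g/s$. Hence $g(s/\lambda)\le\lambda^3g(s)$ for $\lambda\ge1$.

Since $\vartheta\asymp\min(1,\varepsilon|z|/s)$, we have
$$s^{-1/2}\rho\Big(\frac\varepsilon s\Big)+\frac1\varepsilon\int_{|z|\ge s/\varepsilon}|z|a\le Cg(s),\qquad g(\varepsilon)\ge\frac c\varepsilon,\qquad g(s_*)\ge c\rho(\varepsilon)\ge c'\varepsilon. \tag{5.2}$$
Next, $\rho(\varepsilon/s)\le\max(1,1/s)\rho(\varepsilon)$ and $\int_0^{s_*}s\vartheta^3ds\le\frac12\min(\varepsilon^2|z|^2,s_*^2)$. Therefore
$$\int_0^{s_*}s\,g(s)\,ds\le C\rho(\varepsilon). \tag{5.3}$$
Finally, for $K\ge0$, direct integration gives
$$\eta:=\int_{K\varepsilon}^{s_*}g\,ds\le\int_0^{s_*}s^{-1/2}\rho\Big(\frac\varepsilon s\Big)ds+\frac12\int\frac{|z|^2a(z)}{(1+K/|z|)^2}\,dz .$$
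By dominated convergence,
$$\int_0^{s_*}g\,ds\le C,\qquad\lim_{K\to\infty}\limsup_{\varepsilon\to0}\eta=0. \tag{5.4}$$
We also have $K\varepsilon\,g(K\varepsilon)\le8\eta$ when $0<2K\varepsilon\le s_*$.

**Lemma 10.** *In $\Omega$, $\ \mathcal R^\varepsilon[g(\ell+\varepsilon)]\le C\min\{\rho(\varepsilon),\ \ell+\varepsilon\}$.*

*Proof.* Let $K\ge1$ and $4K\varepsilon\le1$. Until $K$ is fixed, constants do not depend on it. Take a smooth $\zeta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Define $\phi$ by
$$\phi(s)=0\quad(s\le K\varepsilon),\qquad\phi'(s)=\zeta\Big(\frac s{K\varepsilon}\Big)\int_s^{s_*}g\quad(K\varepsilon<s\le s_*).$$
Put $s(x)=\sigma(x)+4K\varepsilon\le s_*/2$ and $w(x)=\phi(s(x))$. By (5.3), (5.4) and the bound on $K\varepsilon\,g(K\varepsilon)$,
$$0\le w\le C\rho(\varepsilon)\quad\text{and}\quad|\nabla w|+\varepsilon|\nabla^2w|\le C\eta\quad\text{on }\mathbb R^d,\qquad w\le Cs\quad\text{in }\Omega .$$

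Where $s\ge2K\varepsilon$, we have $\phi''=-g$ and $sg(s)/8\le\phi'(s)\le s_*g(s)$. At such points $|\nabla^2w|+s|\nabla^3w|\le Cg(s)$. In $\Omega$,
$$-L^0w=\phi'(s)+g(s)\,\Theta\nabla\sigma\cdot\nabla\sigma\ge\Big(\frac\sigma8+\Theta\nabla\sigma\cdot\nabla\sigma\Big)g(s)\ge c_1g(s).$$

For $x\in\Omega$, let $r=c_2s(x)$, where $c_2=1/(2+2\|\nabla\sigma\|_\infty)$. Then $s\ge s(x)/2\ge2K\varepsilon$ on $B(x,r)$, and $r\ge\varepsilon$ for large $K$. Lemma 9 and (5.2) give
$$|L^\varepsilon J^0_\varepsilon w-L^0w|\le C\Big[\rho\Big(\frac1{4c_2K}\Big)+\eta\Big]g(s)\quad\text{in }\Omega.$$
By (5.4), we can fix $K$ so that the right side is at most $c_1g(s)/2$ for all small $\varepsilon$.

Since $|J^0_\varepsilon w-w|\le C\varepsilon$, the function $W=J^0_\varepsilon w+C\varepsilon$ is nonnegative on $\mathbb R^d$. In $\Omega$ it satisfies
$$(m-L^\varepsilon)W\ge c_1g(s)/2\ge c\,g(\ell+\varepsilon).$$
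The representation preceding (5.1) gives $c\,\mathcal R^\varepsilon[g(\ell+\varepsilon)]\le W$. The bounds on $w$ finish the proof. ∎

**Lemma 11.** *Let $h$ be bounded and Lipschitz on $\mathbb R^d$ and smooth in $\Omega$. Put $F=(m-L^0)h$ in $\Omega$. Suppose that*
$$\|h\|_{W^{1,\infty}(\mathbb R^d)}+\|F\|_{W^{1,\infty}(\Omega)}\le1,\qquad|\nabla^jh|\le\ell^{3/2-j}\ \text{ in }\Omega\quad(j=2,3).$$
*Let $h_\varepsilon$ solve $(m-L^\varepsilon)h_\varepsilon=F$ in $\Omega$, with $h_\varepsilon=h$ outside. Then $|h_\varepsilon-h|\le C\min\{\rho(\varepsilon),\ell+\varepsilon\}$.*

*Proof.* Let $w$ be the mollification of $h$ at radius $\varepsilon$. Then $|\nabla w|+\varepsilon|\nabla^2w|\le C$, and $v=J^0_\varepsilon w$ satisfies $|v-h|\le C\varepsilon$. We claim that
$$|(m-L^\varepsilon)v-F|\le Cg(\ell+\varepsilon)\quad\text{in }\Omega.$$

If $\ell(x)\ge4\varepsilon$, then $|(m-L^0)w-F|(x)\le C\varepsilon$. The claim follows from Lemma 9 with $r=\ell(x)/4$, together with (5.2).

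If $\ell(x)<4\varepsilon$, use $|v(x+\varepsilon z)-v(x)|\le C\varepsilon(1+|z|)$. The left side is then at most $C/\varepsilon\le Cg(\ell+\varepsilon)$.

Now apply (5.1) to $v-h_\varepsilon$, and use Lemma 10. ∎

### 5.3. Proof that $\mathsf D_p\le C\rho$

Let $|f|\le1$, with $f=0$ outside $\Omega$. Put
$$U=(m-L^0)^{-1}(q^\varepsilon f),\qquad U_\varepsilon=(m-L^\varepsilon)^{-1}f,\qquad u_0=\mathcal R^0(q^\varepsilon f),$$
with $u_0$ extended by zero. By the $W^{2,2d}$ estimates, $U$ and $u_0$ are uniformly bounded in $C^{1,1/2}(\mathbb R^d)$ and $C^{1,1/2}(\overline\Omega)$ respectively.

Thus $h=U-u_0$ is Lipschitz on $\mathbb R^d$, and $(m-L^0)h=0$ in $\Omega$. Interior estimates for $\nabla h-\nabla h(x)$ on $B(x,\ell(x)/2)$ give $|\nabla^jh|\le C\ell^{3/2-j}$ for $j=2,3$. Lemma 11 then gives $|h_\varepsilon-h|\le C\rho$.

The function $U_\varepsilon-\mathcal R^\varepsilon f-h_\varepsilon$ is annihilated by $m-L^\varepsilon$ in $\Omega$, and it equals $U_\varepsilon-U$ outside. By Theorem 2, $|U_\varepsilon-U|\le C\rho$ on $\mathbb R^d$. By (5.1),
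$$\mathcal R^\varepsilon f=U_\varepsilon-h_\varepsilon+O(\rho)=U-h+O(\rho)=u_0+O(\rho).$$
So $\mathsf D_\infty\le C\rho$.

The operator $\mathcal R^0q^\varepsilon$ is symmetric for $q^\varepsilon dx$. Hence the same bound for $L^*$ gives $\mathsf D_1\le C\rho$. Interpolation gives all $p$. ∎

## 6. The Dirichlet problem: lower bound

Put $u=\sigma1_\Omega$ and $u^c=\sigma1_{\Omega^c}$. Both are Lipschitz. Let $f=1+m\sigma$ in $\Omega$, so that $u=\mathcal R^0f$. We estimate
$$\mathcal I=\int_\Omega q^\varepsilon f\,(\mathcal R^\varepsilon f-u)\,dx$$
from both sides.

**Step 1. Upper bound for $\mathcal I$.** We have
$$\int_\Omega q^\varepsilon f\,\big(\mathcal R^0(q^\varepsilon f)-u\big)=\int_\Omega(q^\varepsilon-1)\,f\,\mathcal R^0(q^\varepsilon f).$$
The function $f\,\mathcal R^0(q^\varepsilon f)$, extended by zero, is uniformly Lipschitz. By (2.5) the last integral is $O(\varepsilon)$. Hence
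$$|\mathcal I|\le C(\mathsf D_p+\varepsilon). \tag{6.1}$$

**Step 2. The residual.** Apply (3.2) to $\sigma(\varepsilon\,\cdot)$ and rescale. This gives a function $v$ with $v=\sigma+O(\varepsilon)$ and $L^\varepsilon v=L^0\sigma+N_\varepsilon\sigma+O(\varepsilon)$, uniformly on $\mathbb R^d$.

The function $w=\mathcal R^\varepsilon f-v+u^c$ is $O(\varepsilon)$ outside $\Omega$. In $\Omega$,
$$(m-L^\varepsilon)w=\Psi+O(\varepsilon),\qquad\Psi:=N_\varepsilon\sigma-L^\varepsilon u^c .$$
By (5.1), $\mathcal R^\varepsilon f-u=\mathcal R^\varepsilon\Psi+O(\varepsilon)$. Therefore
$$\mathcal I=\int_\Omega q^\varepsilon\,\Psi\;\mathcal R^{\varepsilon*}f\,dx+O(\varepsilon).$$

Lemma 11 for $L^*$, with $h=u$, gives $|\mathcal R^{\varepsilon*}f-u|\le C\min(\rho,\ell+\varepsilon)$. By (4.1) and (5.2),
$$|\Psi|\le C\rho+\frac C\varepsilon\int_{|z|\ge\ell/\varepsilon}|z|a\le Cg(\ell)\quad\text{in }\Omega .$$
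Since $|\Omega\cap\{\ell\le s\}|\le Cs$, we have $\int_\Omega\gamma(\ell)\,dx\le C\int_0^{s_*}\gamma$ for every nonincreasing $\gamma\ge0$. Split $\Omega$ at $\ell=K\varepsilon$, for a new parameter $K\ge1$. Then
$$\int_\Omega g(\ell)\min(\rho,\ell+\varepsilon)\le2K\varepsilon\int_\Omega g(\ell)+\rho\int_\Omega g(\max(\ell,K\varepsilon))\le C(K\varepsilon+\eta\rho).$$
Thus, with a constant independent of $K$,
$$\mathcal I=\int_\Omega q^\varepsilon\Psi u\,dx+O(K\varepsilon+\eta\rho). \tag{6.2}$$

**Step 3. Averaging.** The function $uN_\varepsilon\sigma$ is uniformly Lipschitz. So $\int(q^\varepsilon-1)uN_\varepsilon\sigma=O(\varepsilon)$ by (2.5).

Let $F_y=u\,\tau_yu^c$. It is nonzero only where $x\in\Omega$ and $x+y\notin\Omega$. This set has measure at most $C|y|$, and both factors are $O(|y|)$ on it. Hence $\|\nabla F_y\|_1\le C|y|^2$ and $\|F_y\|_1\le C|y|^3$.

For each $z$, apply (2.5) with $\varphi=qk(\cdot,z)-\bar k(z)$, which is bounded by $Ca(z)$. Then discard $|z|\le R$, using the bound on $\|F_y\|_1$. This gives
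$$\int_\Omega q^\varepsilon u\,L^\varepsilon u^c=\varepsilon^{-2}\int_{|z|>R}\bar k(z)\int F_{\varepsilon z}\,dx\,dz+O(\varepsilon).$$
Since $\sigma-u^c=u$, we obtain
$$\int_\Omega q^\varepsilon\Psi u=\varepsilon^{-2}\int_{|z|>R}\bar k(z)\,I(\varepsilon z)\,dz+O(\varepsilon), \tag{6.3}$$
where, after an integration by parts,
$$I(y):=\int_\Omega u\Big(\tau_yu-u-y\cdot\nabla u-\tfrac12(y\cdot\nabla)^2u\Big)dx=\tfrac12\|y\cdot\nabla u\|_2^2-\tfrac12\|\tau_yu-u\|_2^2 .$$

**Step 4. The jump of $\nabla u$ at the boundary.** We claim that for unit vectors $e$ and $s>0$,
$$\|\tau_{se}\partial_eu-\partial_eu\|_2^2\ge c\min(1,s). \tag{6.4}$$
Let $x_e\in\partial\Omega$ maximize $x\cdot e$. The outer normal at $x_e$ is $e$. By Hopf's lemma and compactness, there is $s_0>0$, independent of $e$, with two properties. In $B(x_e,3s_0)$ we have $|\partial_e\sigma|\ge c$. In the same ball, $\Omega$ is the subgraph in direction $e$ of a $\frac12$-Lipschitz function.

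Consider the set of $x\in\Omega\cap B(x_e,3s_0)$ with $x+se\notin\overline\Omega$. For $s\le s_0$, it contains the strip of height $s$ below the graph, over a ball of radius $s_0$. For $s>s_0$, it contains $\Omega\cap B(x_e,s_0)$. So its measure is at least $c\min(1,s)$. On this set $\tau_{se}\partial_eu=0$ and $|\partial_eu|\ge c$. This proves (6.4).

Let $\phi=y\cdot\nabla u\in L^2(\mathbb R^d)$. Since $\tau_yu-u=\int_0^1\tau_{ty}\phi\,dt$, (6.4) gives
$$I(y)=\frac14\int_0^1\!\!\int_0^1\|\tau_{ty}\phi-\tau_{t'y}\phi\|_2^2\,dt\,dt'\ge c|y|^2\min(1,|y|).$$
So the right side of (6.3) is at least $c\rho-C\varepsilon$. Combining this with (6.1) and (6.2),
$$C(\mathsf D_p+\varepsilon)\ge(c-C\eta)\rho-CK\varepsilon .$$
By (5.4), we can fix $K$ so that $C\eta\le c/2$ for all small $\varepsilon$. Then $\rho\le C(\mathsf D_p+\varepsilon)$, and Theorem 3 is proved. ∎

## 7. Proof of Corollary 4

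By Fubini's theorem,
$$\rho(\varepsilon)=\varepsilon\int_0^{1/\varepsilon}V(r)\,dr,\qquad\omega(\varepsilon)=2\varepsilon^2\int_0^{1/\varepsilon}rV(r)\,dr\ge V(1/\varepsilon).$$

(1) This follows from these formulas, the inequalities $\omega\le\delta\le C\rho$, and Theorems 2 and 3.

(2) The stated condition is equivalent to $\delta=O(\varepsilon)$. By Theorem 2, it is necessary for both errors and sufficient for $\mathsf H_p$. If $\mathsf H_p=O(\varepsilon)$, then $\mathsf H_p(s)\le Cs$ for all $s>0$, because $\mathsf H_p$ is bounded. Hence
$$\mathsf E_p(\varepsilon)\le\int_0^\infty e^{-mt}\,\mathsf H_p(\varepsilon/\sqrt t)\,dt\le C\varepsilon .$$

(3) As $\varepsilon\downarrow0$, $\rho(\varepsilon)/\varepsilon$ increases to $\int|z|^3a$. Apply Theorem 3.

(4) Fix a nonzero $u\in C_c^\infty(\Omega)$, and let $f=(m-L^0)u/q^\varepsilon$. Then $u_\varepsilon=\mathcal R^\varepsilon f$ satisfies $\|u_\varepsilon-u\|_p\le C\mathsf D_p$ and $\|L^\varepsilon u_\varepsilon\|_{L^p(\Omega)}\le C$. Also $\|L^\varepsilon\|_p\le C\varepsilon^{-2}$, and $L^\varepsilon u=\varepsilon^{-1}\beta^\varepsilon\cdot\nabla u+O(1)$ in $L^p$. Therefore
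$$\mathsf D_p\ge c\varepsilon\|\beta^\varepsilon\cdot\nabla u\|_p-C\varepsilon^2 .$$
Since $u$ has compact support, $\|\beta^\varepsilon\cdot\nabla u\|_p\ge c\|\beta^\varepsilon\cdot\nabla u\|_1$. The last norm tends to $\int\!\int_Y|\beta(y)\cdot\nabla u(x)|\,dy\,dx>0$. So $\mathsf D_p\ge c\varepsilon$. The same argument in $\mathbb R^d$ gives $\mathsf E_p\ge c\varepsilon$. ∎
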